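\documentclass[a4paper,10pt,reqno]{amsart}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}

\begin{document}

\title{The Catalisano--Gimigliano Conjecture on Fat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catalisano and Gimigliano conjectured that fat points in linearly general
position in $\PP^n$ have the smallest Hilbert function when they lie on a
rational normal curve. For $n\ge3$ and any number of points with arbitrary
multiplicities at most $m$, we prove the conjecture in all but the first
$O((m+n)\log n)$ degrees, and we determine when equality holds there.
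In all degrees we prove it up to a shift of the degree by $O((1+m/n)\log n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How few conditions can multiple points impose on hypersurfaces of degree $d$?
Let $p_1,\ldots,p_r\in\PP^n$ be in {\em linearly general position}, i.e., any
$n+1$ or fewer of them are linearly independent. The {\em fat point scheme}
$$Z=m_1p_1+\ldots+m_rp_r$$
is defined by the ideal sheaf $\cI_Z=\bigcap\cI_{p_i}^{m_i}$. The number of
conditions is its Hilbert function $h_Z(d)$, the rank of the map
$H^0(\PP^n,\cO(d))\to H^0(Z,\cO_Z(d))$.

For simple points the answer is due to Castelnuovo: $h_Z(d)\ge\min(r,nd+1)$,
and points on a rational normal curve attain this bound. For fat points,
Catalisano, Trung and Valla \cite[Theorem 6]{CTV}, extending a theorem of
Segre about the plane, proved that
\begin{equation}\label{segre}
h_Z(d)=\deg Z\quad\hbox{if}\quad \sum m_i\le nd+1\ \hbox{ and }\
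m_i+m_j\le d+1\ \hbox{ for all } i\ne j.
\end{equation}
Points on a rational normal curve again show that this is sharp. A conjecture
of Catalisano and Gimigliano (see \cite{CG} and
Catalisano--Ellia--Gimigliano \cite{CEG}) predicts that they are the worst
case in every degree. Namely, if $W=m_1q_1+\ldots+m_rq_r$ has the same
multiplicities as $Z$ and is supported at distinct points of a rational normal
curve, then
\begin{equation}\label{conjecture}
h_Z(d)\ge h_W(d)\quad\hbox{for all } d.
\end{equation}

The right-hand side is well understood. It was studied in \cite{CG,CEG}.
Castravet and Tevelev \cite{CT} found generators of the Cox ring of the
blow-up of $\PP^n$ at $q_1,\ldots,q_r$, and Laface, Postinghel and Santana
S\'anchez \cite{LPS} gave a formula for $h_W(d)$. Semicontinuity implies
\eqref{conjecture} for sufficiently general $p_i$. For such points see also
Chandler \cite{Ch} and Brambilla--Dumitrescu--Postinghel \cite{BDP}. The
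problem is to treat all other configurations in the degrees not covered
by~\eqref{segre}.

We work over an algebraically closed field of characteristic zero and assume
that $n\ge3$. Let $m\ge1$ be an upper bound for the multiplicities and let
\begin{equation}\label{defs}
s=\left(1+\left\lceil\frac mn\right\rceil\right)\lceil\log 4n\rceil,
\end{equation}
where the logarithm is natural.

\begin{thm}\label{MainTh}
Let $Z\subset\PP^n$ be a scheme of fat points in linearly general position
with multiplicities at most $m$. If $d\ge18ns$ then
\begin{equation}\label{bound}
h_Z(d)\ge h_W(d)=\sum_{k=0}^{m-1}\binom{k+n-2}{n-2}
\min\Bigl\{\sum_{i=1}^r(m_i-k)_+,\ nd-(n+2)k+1\Bigr\}.
\end{equation}
Moreover, $h_Z(d)=h_W(d)$ if and only if $\sum m_i\le nd+1$ or
$p_1,\ldots,p_r$ lie on a rational normal curve.
\end{thm}

Here $a_+=\max(a,0)$. The threshold $18ns$ has order $(m+n)\log n$ and does
not depend on the number of points. By comparison, for $r$ points of
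multiplicity $m$ the bound \eqref{segre} starts only in degree about $rm/n$.
The ``moreover'' part is a version of Castelnuovo's lemma for fat points. It
is false without a lower bound on $d$: the eight common points of three
general quadrics in $\PP^3$ have $h_Z(2)=7$, but do not lie on a twisted
cubic.

We do not prove the whole conjecture. For $d<18ns$ we obtain only the
following weaker inequality, which holds in every degree.

\begin{thm}\label{ShiftTh}
Let $Z\subset\PP^n$ be a scheme of fat points in linearly general position
with multiplicities at most $m$. Then
$$h_Z(d+7s)\ge h_W(d)\quad\hbox{for all } d\ge0.$$
\end{thm}

If $m$ is the largest multiplicity then both sides of \eqref{conjecture} are
equal to $\binom{n+d}{n}$ for $d<m$. For $d\ge m$ the shift is
$O((1+d/n)\log n)$. So the conjecture holds up to a factor $1+o(1)$ in the
degree when $n$ and $d/\log n$ tend to infinity, uniformly in the points and
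in their multiplicities.

Let us spell out some consequences of Theorem~\ref{MainTh}.

\begin{itemize}
\item For $d\ge18ns$ the superabundance satisfies the sharp inequality
$$h^1(\cI_Z(d))\le\sum_{k=0}^{m-1}\binom{k+n-2}{n-2}
\Bigl(\sum_{i=1}^r(m_i-k)_++(n+2)k-nd-1\Bigr)_+.$$
\item For $d\ge36n\lceil\log4n\rceil$, any $r$ double points in linearly
general position impose at least $\min(2r,nd+1)+(n-1)\min(r,nd-n-1)$
conditions.
\item For given $n$ and $m$, the conjecture reduces to finitely many numerical
types $(d;m_1,\ldots,m_r)$. Indeed, we may assume that $d<18ns$. All
conditions imposed by $W$ are then imposed by at most $\binom{n+d}{n}$ of its
fat points, and the other points can be deleted from both $W$ and $Z$.
\end{itemize}

Our lower bounds come from repeated residuation, a method that goes back to
Castelnuovo and was applied to fat points in \cite{CTV,Ch,CHT}. A hyperplane
lowers the degree by $1$ and the sum of the multiplicities by $n$, which is
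exactly the rate of a rational normal curve. However, some conditions are lost
when the degree comes close to the multiplicities. We bound this loss by
choosing the hyperplanes so that each multiplicity decreases at a constant
speed. This gives Theorem~\ref{ShiftTh}. If the points do not lie on a
rational normal curve, then there is a quadric that lowers the sum of the
multiplicities by at least $2n+1$, one more than two hyperplanes do. Either we
can use enough such quadrics to make up for the loss, or the points that
remain lie on a rational normal curve and we can compute directly.

In Section~\ref{curve} we estimate $h_W(d)$, and in Section~\ref{markings} we
carry out the residuation with respect to hyperplanes. Theorem~\ref{ShiftTh}
is proved in Section~\ref{shift} and Theorem~\ref{MainTh} in
Section~\ref{main}.

\section{Points on a Rational Normal Curve}\label{curve}

From now on $n$ and $m$ are fixed. All fat point schemes have support in
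linearly general position and multiplicities at most $m$. We use freely that
$h_Z(d)$ is nondecreasing in $d$ and does not increase when $Z$ is replaced by
a subscheme.

\begin{notn}
For $k\ge0$ and $j\ge1$ let
$$c_k=\binom{k+n-2}{n-2},\quad u(j)=\binom{j+n-2}{n-1},\quad
\ell(j)=\binom{j+n-1}{n},$$
and let $u(j)=\ell(j)=0$ for $j\le0$. Thus $\ell(j)$ and $u(j)$ are the
lengths of a point of multiplicity $j$ in $\PP^n$ and in $\PP^{n-1}$. Both
functions are nondecreasing, and
\begin{equation}\label{sums}
u(j)=\ell(j)-\ell(j-1)=\sum_{0\le k<j}c_k,\qquad
\ell(j)=\sum_{k\ge0}c_k(j-k)_+.
\end{equation}
Let $\lambda=1+\lceil m/n\rceil$. Since $\lceil\log4n\rceil\ge3$, we have
\begin{equation}\label{sizes}
\lambda\ge2,\qquad s\ge3\lambda,\qquad m<n\lambda\le ns/3.
\end{equation}
\end{notn}

\begin{lemma}\label{numerics}
For any integer $j\le m$ we have:
\begin{itemize}
\item[(a)] $m\,u(j+1)\le n\,\ell(j+\lambda)$;
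\item[(b)] $\ell(j-s)\le\frac1{4n}\ell(j)$;
\item[(c)] $n^2m\,u(j-4s+3)\le\frac1{64}\ell(j)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\ell(j+\lambda)\ge u(j+1)+\ldots+u(j+\lambda)\ge\lambda u(j+1)$,
which gives~(a). If $1\le i\le m$ then
$$\frac{\ell(i-1)}{\ell(i)}=\frac{i-1}{i+n-1}\le\frac m{m+n}\le1-\frac1\lambda.$$
Since $(1-1/\lambda)^s\le\exp(-s/\lambda)\le1/(4n)$, we get (b). By (a) and
\eqref{sizes}, the left-hand side of (c) is at most
$n^3\ell(j-4s+2+\lambda)\le n^3\ell(j-3s)$. Now apply (b) three times.
\end{proof}

\begin{notn}\label{nu}
Let $d\ge m+2\lambda$. Given multiplicities $m_1,\ldots,m_r$, for
$0\le k\le m$ let
$$M_k=\sum_{i=1}^r(m_i-k)_+,\qquad N_k=nd-(n+2)k+1.$$
All $N_k$ are positive. The function $M_k-N_k$ is convex in $k$ and is
negative for $k=m$. Therefore there is an integer $\nu$, $-1\le\nu<m$, such
that $M_k>N_k$ if and only if $k\le\nu$. We denote the right-hand side of
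\eqref{bound} by $P$, so that
$$P=\sum_{k=0}^{\nu}c_kN_k+\sum_{k=\nu+1}^{m-1}c_kM_k.$$
Note that $\nu=-1$ if and only if $\sum m_i\le nd+1$, and then
$P=\sum\ell(m_i)$.
\end{notn}

Let $W=\sum m_iq_i$ be supported on a rational normal curve $C$ with ideal
sheaf~$\cJ$. The function $h_W$ is known \cite{LPS}, but we need it in a
particular form, which we derive directly. As in \cite[\S4]{CT}, we use that
the normal bundle of $C\cong\PP^1$ is $\cO_{\PP^1}(n+2)^{\oplus(n-1)}$. This
gives
\begin{equation}\label{conormal}
(\cJ^k/\cJ^{k+1})(d)\cong\cO_{\PP^1}(N_k-1)^{\oplus c_k}.
\end{equation}

\begin{prop}\label{upper}
Let $d\ge m+2\lambda$, $r\ge2$, and $x=m_1+m_2-d-1$. Then
$$h_W(d)\le P\qquad\hbox{and}\qquad h_W(d)\le P-\ell(x)+2m\,u(\nu+1).$$
\end{prop}

\begin{proof}
By \eqref{conormal}, the space $U=H^0(\cJ^{\nu+1}(d))$ has codimension at most
$\sum_{k\le\nu}c_kN_k$ in $H^0(\cO(d))$. Choose local coordinates
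$t,y_1,\ldots,y_{n-1}$ at $q_i$ such that $\cJ=(y_1,\ldots,y_{n-1})$. The image
of $U$ in $\cO_{m_iq_i}$ lies in the span of the monomials $t^ay^\beta$ with
$|\beta|>\nu$ and $a+|\beta|<m_i$. So $m_iq_i$ imposes at most
$$\gamma_i=\sum_{k>\nu}c_k(m_i-k)_+$$
conditions on $U$. This proves the first inequality.

If we take $q_1$ and $q_2$ as coordinate points and count monomials, we see
that $m_1q_1+m_2q_2$ imposes $\ell(m_1)+\ell(m_2)-\ell(x)$ conditions on forms
of degree $d$. We may use this number instead of $\gamma_1+\gamma_2$. Since
$\ell(m_i)-\gamma_i\le m\,u(\nu+1)$ by \eqref{sums}, the second inequality
follows.
\end{proof}

\begin{prop}\label{exact}
If $d\ge m+2\lambda$ and $d\ge2m$ then $h_W(d)=P$.
\end{prop}

\begin{proof}
By a theorem of Conca \cite{Co}, all powers of the homogeneous ideal of $C$
have linear resolutions. Hence $\cJ^m$ is $2m$-regular, and
$H^1(\cJ^m(d))=H^2(\cJ^m(d))=0$. We have $\cJ^m\subset\cI_W$. For
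$0\le k\le m$ let
$$\cF_k=\bigl((\cI_W\cap\cJ^k)/\cJ^m\bigr)(d).$$
Then $H^1(\cI_W(d))\cong H^1(\cF_0)$. In the local coordinates used above,
$\cF_k/\cF_{k+1}$ is obtained from $(\cJ^k/\cJ^{k+1})(d)$ by multiplying by
$t^{(m_i-k)_+}$. Therefore
$$\cF_k/\cF_{k+1}\cong\cO_{\PP^1}(N_k-M_k-1)^{\oplus c_k}\qquad(0\le k<m).$$
This sheaf has no $H^1$ for $k>\nu$ and no $H^0$ for $k\le\nu$. It follows
that
$$h^1(\cF_0)=h^1(\cF_0/\cF_{\nu+1})=\sum_{k\le\nu}c_k(M_k-N_k).$$
Subtracting this from $\deg W=\sum c_kM_k$, we get $P$.
\end{proof}

\section{Markings and Hyperplanes}\label{markings}

Let $Z=\sum m_ip_i$, and let $F$ be a hypersurface of degree $j$ that is smooth
at all points of $Z$ that it contains. Let $Z'$ be obtained from $Z$ by
lowering the multiplicities of these points by $1$. There is an exact sequence
$$0\to\cO_{Z'}(t-j)\to\cO_Z(t)\to\cO_{Z\cap F}(t)\to0.$$
Considering the forms divisible by the equation of $F$, we get
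\begin{equation}\label{residual}
h_Z(t)\ge h_{Z'}(t-j)+h_{Z\cap F}(t).
\end{equation}
We will apply \eqref{residual} many times. The following definition records
how often each point is to be used.

\begin{defn}
A {\em marking} of $Z$ is a sequence of integers $w=(w_1,\ldots,w_r)$ with
$0\le w_i\le m_i$. Its {\em size} and its {\em value} are
$$|w|=\sum_{i=1}^rw_i,\qquad
v(w)=\sum_{i=1}^r\bigl(\ell(m_i)-\ell(m_i-w_i)\bigr).$$
\end{defn}

Without its last condition, the next lemma is the device used in
\cite[\S4]{CT} to write a divisor as a sum of hyperplanes. With that condition,
it is a form of the theorem on proportionate scheduling of Baruah, Cohen,
Plaxton and Varvel \cite{BCPV}, who also use integral flows.

\begin{lemma}\label{schedule}
Let $q\ge1$ and $0\le w_i\le q$ be integers with $\sum w_i\le nq$. There are
subsets $J_1,\ldots,J_q\subset\{1,\ldots,r\}$, each with at most $n$ elements,
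such that every $i$ belongs to exactly $w_i$ of them and, for all $c$, to at
most $\lceil cw_i/q\rceil$ of $J_1,\ldots,J_c$.
\end{lemma}

\begin{proof}
Consider the network with a source, a sink, and vertices $(i,c)$ and $[c]$,
for $1\le i\le r$ and $1\le c\le q$. It has the following arrows:
\begin{itemize}
\item from the source to $(i,q)$, of capacity $w_i$;
\item from $(i,c+1)$ to $(i,c)$, of capacity $\lceil cw_i/q\rceil$;
\item from $(i,c)$ to $[c]$, of capacity $1$;
\item from $[c]$ to the sink, of capacity $n$.
\end{itemize}
Sending $w_i/q$ along each arrow $(i,c)\to[c]$ determines a flow that saturates
all arrows leaving the source. The capacities are integers, so there is an
integral flow with the same property. Let $J_c$ be the set of all $i$ such that
this flow uses the arrow $(i,c)\to[c]$. The number of sets $J_1,\ldots,J_c$
that contain $i$ is equal to the flow entering $(i,c)$, and the lemma follows.
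\end{proof}

\begin{prop}\label{hyperplanes}
Let $w$ be a marking of $Z$. Let $e\ge0$, $q\ge1$ and $z$ be integers such that
$|w|\le nq$, $w_i\le q$ and $m_i-w_i\le e$ for all $i$, and
\begin{equation}\label{ends}
m_i+m_j-e-q\le z,\qquad(m_i-w_i)+(m_j-w_j)-e\le z
\end{equation}
for all $i\ne j$. Then
$$h_Z(e+q)\ge v(w)-n^2m\,u(z).$$
\end{prop}

\begin{proof}
Take $J_1,\ldots,J_q$ as in Lemma~\ref{schedule}. Since the points are in
linearly general position, there is a hyperplane $H_c$ that contains $p_i$ if
and only if $i\in J_c$. For $0\le c\le q$ let
$$m_{i,c}=m_i-w_i+\#\{c'\le c\ :\ i\in J_{c'}\},\qquad Z_c=\sum m_{i,c}\,p_i.$$
Then $Z_q=Z$. Applying \eqref{residual} to $H_q,\ldots,H_1$, we get
\begin{equation}\label{telescope}
h_Z(e+q)\ge\sum_{c=1}^qh_{Z_c\cap H_c}(e+c).
\end{equation}

Fix $c$ and let $t=e+c$. Note that $m_{i,c}\le t$. Choose coordinates on
$H_c\cong\PP^{n-1}$ in which the $p_i$, $i\in J_c$, are coordinate points. Let
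$A_i$ be the set of monomials of degree~$t$ in which the variable corresponding
to $p_i$ has exponent greater than $t-m_{i,c}$. The ideal of $Z_c\cap H_c$ is
monomial, and $h_{Z_c\cap H_c}(t)=|\bigcup A_i|$. Since $|A_i|=u(m_{i,c})$ and
$|A_i\cap A_j|=u(m_{i,c}+m_{j,c}-t-1)$, we have
\begin{equation}\label{trace}
h_{Z_c\cap H_c}(t)\ge\sum_{i\in J_c}u(m_{i,c})
-\sum_{i,j\in J_c,\ i<j}u(m_{i,c}+m_{j,c}-t-1).
\end{equation}

Summed over $c$, the first sums in \eqref{trace} give $v(w)$. To bound the
second sums, we use that $m_{i,c}<m_i-w_i+cw_i/q+1$. This gives
$$m_{i,c}+m_{j,c}-t-1<
\Bigl[(m_i-w_i)+(m_j-w_j)+\frac cq(w_i+w_j)-e-c\Bigr]+1.$$
The expression in brackets is linear in $c$, and by \eqref{ends} it is at most
$z$ for $c=0$ and for $c=q$. So the integer on the left is at most $z$, and the
second sum in \eqref{trace} is at most $\binom n2u(z)$. It vanishes if
$t\ge2m$, so it is nonzero for fewer than $2m$ values of~$c$. The proposition
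now follows from \eqref{telescope}.
\end{proof}

Next we construct the marking used in the proofs of both theorems. Let
$d\ge m+2\lambda$ and assume that $\nu\ge0$. Since
$M_{\nu+1}\le N_\nu+1\le M_\nu$, there is a marking $w^0$ with
\begin{equation}\label{wzero}
(m_i-\nu-1)_+\le w_i^0\le(m_i-\nu)_+,\qquad|w^0|=N_\nu+1.
\end{equation}
By \eqref{sums}, for every $i$ we have
\begin{equation}\label{valuezero}
\ell(m_i)-\ell(m_i-w_i^0)=\sum_{k\le\nu}c_kw_i^0+\sum_{k>\nu}c_k(m_i-k)_+.
\end{equation}

\begin{lemma}\label{standard}
There is a marking $w$ of $Z$ with the following properties:
\begin{itemize}
\item[(a)] $w_i^0\le w_i\le m-\nu+s$ and $m_i-w_i\le\nu+1$ for all $i$, and
$w_i=0$ if $m_i\le\nu$;
\item[(b)] $N_\nu<|w|\le n(d-\nu+2s+1)$;
\item[(c)] $v(w)>P+\frac12\ell(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of points with $m_i>\nu$ is
$M_\nu-M_{\nu+1}>N_\nu-N_{\nu+1}=n+2$. For these points $m_i-w_i^0\ge\nu$.
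Choose $n+3$ of them and let $w_i=w_i^0+\min(s,\nu)$ at the chosen points and
$w_i=w_i^0$ at all others. Then (a) is clear, and (b) holds because
$$|w|\le nd-(n+2)\nu+2+(n+3)s.$$
By \eqref{valuezero} and \eqref{sums},
$$P-v(w^0)=\sum_{k\le\nu}c_k(N_k-N_\nu-1)<(n+2)\sum_{k\le\nu}c_k(\nu-k)
=(n+2)\ell(\nu).$$
Since $u$ is nondecreasing, each chosen point contributes at least
$\ell(\nu)-\ell(\nu-s)$ to $v(w)-v(w^0)$. By Lemma~\ref{numerics}(b),
$$v(w)-v(w^0)\ge(n+3)\Bigl(1-\frac1{4n}\Bigr)\ell(\nu)
\ge\Bigl(n+\frac52\Bigr)\ell(\nu).$$
This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{ShiftTh}}\label{shift}

We may assume that $r\ge2$. Since $s$ is nondecreasing in $m$, we may also
assume that $m=m_1\ge m_2\ge\ldots\ge m_r$.

\begin{claim}
It suffices to prove that $h_Z(d+6s)\ge h_W(d)$ for $d\ge m+2\lambda$.
\end{claim}

\begin{proof}
If $d<m$ then no hypersurface of degree $d$ contains $Z$ or $W$, and so
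$h_Z(d)=h_W(d)$. If $d\ge m$, apply the inequality to $d+2\lambda$ and use that
$2\lambda\le s$.
\end{proof}

So let $d\ge m+2\lambda$ and $x=m_1+m_2-d-1$. Note that $x<m$.

\medskip
\underline{Assume $\nu=-1$.}
Consider the marking $w_i=m_i$. It has value $P$ and size at most $nd+1$.
Proposition~\ref{hyperplanes} applies with
$$e=6s-1,\qquad q=d+1,\qquad z=(x-4s+3)_+.$$
By Lemma~\ref{numerics}(c), it gives $h_Z(d+6s)\ge P-\ell(x)$. Since $u(0)=0$,
we have $h_W(d)\le P-\ell(x)$ by Proposition~\ref{upper}, and we are done.

\medskip
\underline{Assume $\nu\ge0$.}
Let $w$ be the marking of Lemma~\ref{standard} and let
$\theta=\max(\nu,x-2s)$. We apply Proposition~\ref{hyperplanes} with
$$e=\nu+4s-1,\qquad q=d-\nu+2s+1,\qquad z=\theta-4s+3.$$
Here $e+q=d+6s$. The two expressions in \eqref{ends} are at most $x+1-6s$ and
$\nu-4s+3$, respectively, so both are at most $z$. The other hypotheses follow
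from Lemma~\ref{standard}(a),(b). By Lemma~\ref{numerics}(c),
$$h_Z(d+6s)\ge v(w)-\frac1{64}\ell(\theta).$$
It remains to check that $h_W(d)\le v(w)-\frac12\ell(\theta)$. If $\theta=\nu$,
this follows from $h_W(d)\le P$ and Lemma~\ref{standard}(c). Otherwise
$x>\nu+2s$, and Lemma~\ref{numerics} gives
$$2m\,u(\nu+1)\le2n\,\ell(\nu+\lambda)\le2n\,\ell(x-s)\le\frac12\ell(x).$$
By the second inequality of Proposition~\ref{upper},
$$h_W(d)\le P-\frac12\ell(x)\le v(w)-\frac12\ell(\theta).$$
This completes the proof. \qed

\section{Proof of Theorem~\ref{MainTh}}\label{main}

We use two classical facts about points in linearly general position in $\PP^n$,
see \cite[Ch.~4, \S3]{GH}. First, any $n+3$ such points lie on a unique
rational normal curve. Second, if at least $2n+3$ such points impose only
$2n+1$ conditions on quadrics, then they lie on a rational normal curve
(Castelnuovo's lemma).

\begin{lemma}\label{quadric}
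Let $Y=\sum m_ip_i$ be a fat point scheme whose support $\Gamma$ has at least
$2n+1$ points and does not lie on a rational normal curve. Then there is a
quadric $Q$ that contains exactly $2n+1$ or $2n+2$ points of $\Gamma$ and is
smooth at these points. Moreover,
$$h_{Y\cap Q}(t)=\sum_{p_i\in Q}u(m_i)\qquad\hbox{for } t\ge3m.$$
\end{lemma}

\begin{proof}
Choose $n+3$ points of $\Gamma$, and one more that is not on the rational
normal curve through them. Since $n+4\le2n+1$, these points are contained in a
subset $J\subset\Gamma$ with $2n+1$ elements. By \eqref{segre}, the space $V$
of quadratic forms vanishing on $J$ has dimension
$\binom{n+2}2-(2n+1)=\binom n2$.

Let $J'\supset J$ be the set of common zeros of $V$ in $\Gamma$. It imposes
$2n+1$ conditions on quadrics and does not lie on a rational normal curve. By
Castelnuovo's lemma, $|J'|\le2n+2$.

A member of $V$ that is singular at $p\in J'$ is a cone with vertex $p$. The
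other points of $J'$ project from $p$ to at least $2n$ points in linearly
general position in~$\PP^{n-1}$, and these impose at least $2n-1$ conditions
on quadrics. So the members singular at $p$ form a subspace of dimension at
most
$$\binom{n+1}2-(2n-1)=\binom{n-1}2<\dim V.$$
It follows that a general member $Q$ of $V$ meets $\Gamma$ in $J'$ and is
smooth along $J'$.

Finally, $(2n+2)m\le3nm$. By \eqref{segre}, the fat points of $Y$ supported on
$J'$ impose independent conditions in degree $t\ge3m$. The same is then true
for their subscheme $Y\cap Q$, which has length $\sum_{p_i\in Q}u(m_i)$.
\end{proof}

Let $d\ge18ns$. By \eqref{sizes} and Proposition~\ref{exact}, we have
$h_W(d)=P$. If $\nu=-1$ then $h_Z(d)=P$ by \eqref{segre}. If the support of $Z$
lies on a rational normal curve then $h_Z(d)=P$ by Proposition~\ref{exact}.
From now on we assume that $\nu\ge0$ and that the support of $Z$ does not lie
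on a rational normal curve. We have to prove that
$$h_Z(d)>P.$$

Let $w$ be the marking of Lemma~\ref{standard} and let $G=6ns$. Since $n\ge3$,
\begin{equation}\label{budget}
(2n+2)G\le16n^2s.
\end{equation}
We construct a sequence of marked schemes $(Y_j,w^{(j)})$, with all marks
positive. Let $(Y_0,w^{(0)})$ be obtained from $(Z,w)$ by deleting the points
with $w_i=0$. Suppose that $j<G$ and that the support of $Y_j$ does not lie on
a rational normal curve. Apply Lemma~\ref{quadric} to $Y_j$. At each point of
$Y_j$ that lies on $Q$, lower both the multiplicity and the mark by $1$. Then
delete the points whose mark has become zero. This gives $(Y_{j+1},w^{(j+1)})$.
The lemma applies because of the following claim.

\begin{claim}\label{many}
Each $Y_j$ has at least $2n+1$ points.
\end{claim}

\begin{proof}
Each step lowers the size of the marking by at most $2n+2$. By
Lemma~\ref{standard}(b), \eqref{budget} and \eqref{sizes},
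$$|w^{(j)}|>nd-(n+2)m-16n^2s\ge2n^2s-2nm>2nm.$$
Since every mark is at most $m$, the claim follows.
\end{proof}

We have $d-2G\ge6ns\ge3m$. By \eqref{residual} and Lemma~\ref{quadric},
\begin{equation}\label{step}
h_{Y_j}(d-2j)\ge h_{Y_{j+1}}(d-2j-2)+v(w^{(j)})-v(w^{(j+1)}).
\end{equation}

\medskip
\underline{Assume that the sequence reaches $Y_G$.}
Let $e=\nu+4s-1$ and $q=d-2G-e$. Then $q\ge6ns-m-4s\ge m$. Each step lowers the
size of the marking by at least $2n+1$, and therefore
$$|w^{(G)}|\le n(d-\nu+2s+1)-(2n+1)G=nq.$$
The difference between the multiplicity and the mark of a point does not change
in the process, so it is still at most $\nu+1$. Since $e+q\ge2m$,
Proposition~\ref{hyperplanes} applies to $Y_G$ with $z=(\nu-4s+3)_+$. By
Lemma~\ref{numerics}(c),
$$h_{Y_G}(d-2G)\ge v(w^{(G)})-\frac1{64}\ell(\nu).$$
Adding the inequalities \eqref{step} and using Lemma~\ref{standard}(c), we get
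$$h_Z(d)\ge h_{Y_0}(d)\ge v(w)-\frac1{64}\ell(\nu)>P.$$

\medskip
\underline{Assume that the sequence stops at $Y_j$ with $j<G$.}
Then the support of $Y_j$ lies on a rational normal curve $C$. We return to the
original scheme and write $Z=Z'\sqcup Z''$, where $Z'$ consists of the fat
points supported on $C$. By our assumption, $Z''$ is not empty.

Since $C$ is cut out by quadrics, there is a quadratic form $f$ that vanishes
on $C$ but at no point of $Z''$. Then $f^m$ vanishes on $Z'$ and is invertible
on $Z''$. Considering its multiples, we see that
\begin{equation}\label{split}
h_Z(d)\ge h_{Z'}(d)+h_{Z''}(d-2m).
\end{equation}
We estimate the two terms separately. Write $M_k=M_k'+M_k''$ according to the
decomposition of $Z$.

Let $w''$ be the restriction to $Z''$ of the marking $w^0$ of \eqref{wzero},
and let $b=|w''|$. No point of $Z''$ belongs to $Y_j$. So the marks
$w_i\ge w_i^0$ of these points were used up in the first $j$ steps, and
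$b\le16n^2s$ by \eqref{budget}. Hence Proposition~\ref{hyperplanes} applies to
$(Z'',w'')$ with $e=2m$, $q=d-4m\ge16ns$ and $z=0$. By \eqref{valuezero},
\begin{equation}\label{off}
h_{Z''}(d-2m)\ge v(w'')=\sum_{k\le\nu}c_kb+\sum_{k>\nu}c_kM_k''.
\end{equation}

By \eqref{wzero}, we have $M_\nu'\ge N_\nu+1-b$. By Claim~\ref{many} and
Lemma~\ref{standard}(a), at least $2n+1\ge n+2$ points of $Z'$ have
multiplicity greater than $\nu$. Therefore
$$M_k'\ge M_\nu'+(n+2)(\nu-k)\ge N_k+1-b\qquad\hbox{for } k\le\nu.$$
For $k>\nu$ we have $M_k'\le M_k\le N_k$. By Proposition~\ref{exact},
\begin{equation}\label{on}
h_{Z'}(d)=\sum_{k=0}^{m-1}c_k\min(M_k',N_k)
\ge\sum_{k\le\nu}c_k\bigl(N_k-(b-1)_+\bigr)+\sum_{k>\nu}c_kM_k'.
\end{equation}

If $b\ge1$, then \eqref{split}, \eqref{off} and \eqref{on} give
$h_Z(d)\ge P+u(\nu+1)>P$. If $b=0$, then $M_k''=0$ for $k>\nu$ by
\eqref{wzero}, and \eqref{on} gives $h_{Z'}(d)\ge P$. Since $Z''$ is not empty,
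$h_{Z''}(d-2m)\ge1$, and again $h_Z(d)>P$ by \eqref{split}. \qed

\end{document}
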